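\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\overrightarrow}

\begin{document}

\title[Triples of ideal chambers and Busemann functions]
{Triples of ideal chambers in $A_2$-buildings via Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Parreau's classification of generic triples of
ideal chambers in a real Euclidean building of type $A_2$, which may be
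non-discrete or exotic. Three natural normalizations of one sum of
Busemann functions differ by constants. These constants form the
geometric triple ratio, and they determine how the five flats of the
triple meet.
\end{abstract}

\maketitle

\section*{Introduction}

Three distinct ends of a real tree always span a tripod. In a Euclidean
building of type $A_2$ the role of the ends is played by the ideal
chambers, which are the flags of a projective plane, and a triple of them
may span no tripod. Triples of flags are the elementary pieces in the
coordinates of Fock and Goncharov \cite{FG}, so one wants to know what
takes its place. Balser \cite{Bal} characterized the ideal triples that
bound a tripod. Parreau \cite{Par} then described all generic triples of
chambers in terms of their triple ratio, and applied this to actions of
surface groups \cite{ParSurf}. The purpose of this note is to give a
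simpler proof of her classification, in its full generality.

Let us state it. Let $X$ be a real Euclidean building of type $A_2$. We do
not assume that it is discrete, locally compact, complete or algebraic.
Its model flat is $\Aa=\RR^3/\RR(1,1,1)$, with closed model chamber
$\Cc=\{\lambda_1\ge\lambda_2\ge\lambda_3\}$ and \emph{simple root
coordinates} $(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$. Let $\PP$ be its
projective plane at infinity and $\beta$ the real-valued cross ratio on
$\PP$ (see \S\ref{s:trees}).

Consider three flags $F_i=(p_i,D_i)$ of $\PP$, indexed by
$i\in\mathbb Z/3\mathbb Z$. We assume throughout that the triple is
\emph{generic}: $p_i\notin D_j$ for $i\ne j$, no line contains the three
$p_i$, and no point lies on the three $D_i$. Write $p_{ij}=D_i\cap D_j$.
The \emph{geometric triple ratio} $z=(z_1,z_2,z_3)$ is defined in
\cite{Par} by
\begin{align*}
z_1&=\beta(D_1,\,p_1p_2,\,p_1p_{23},\,p_1p_3),\\
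z_2&=\beta(D_1,\,p_1p_3,\,p_1p_2,\,p_1p_{23}),\\
z_3&=\beta(D_1,\,p_1p_{23},\,p_1p_3,\,p_1p_2).
\end{align*}
Five flats are attached to the triple: the three flats $A_{ij}=A_{ji}$
joining $F_i$ to $F_j$, the flat $A_p$ spanned by the $p_i$, and the flat
$A_D$ spanned by the $D_i$. For $\{i,j,k\}=\{1,2,3\}$, let $y_k$ and
$y_k^*$ be the orthogonal projections of $p_k$ and $D_k$ on $A_{ij}$; their
existence and uniqueness are proved below. Vectors of $A_{ij}$ are read in
a marking that sends $\Cc$ to $F_j$. A \emph{flat singular triangle} is a
triangle in a flat with sides in singular directions, possibly reduced to
a point.

\begin{theorem}[Type ``tripod'', \cite{Par}]\label{t:tripod}
The set $I=A_{12}\cap A_{23}\cap A_{31}$ is nonempty exactly when $z_1=0$.
In that case $z_2\ge0$, and the following hold for a unique pair of points
$(x,x^*)$.
\begin{enumerate}
\item $y_k=x$ and $y_k^*=x^*$ for every $k$.
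\item $I=[x,x^*]$.
\item Every other segment from $A_p$ to $A_D$ is strictly longer than
$[x,x^*]$.
\item In each $A_{ij}$, the vector $\vv{xx^*}$ has simple root coordinates
$(-z_2,z_2)$. Thus $x^*$ lies on the ray $[x,p_{ij})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Type ``flat'', \cite{Par}]\label{t:flat}
The conditions $A_p\cap A_D\neq\emptyset$, $z_2\le0$, and
\textup($z_2=0$ or $z_3=0$\textup) are equivalent. Under them, a unique
flat singular triangle $\Delta$, with vertices $x_1,x_2,x_3$, has the
following properties, where $j=i+1$ and $k=i+2$.
\begin{enumerate}
\item $\Delta=A_p\cap A_D$.
\item $A_{ij}\cap A_{ik}$ is the closed Weyl chamber with tip $x_i$ and
boundary $F_i$.
\item In $A_{ij}$, the vector $\vv{x_ix_j}$ has simple root coordinates
$(\max(z_1,0),\max(-z_1,0))$. Thus $x_j$ lies on $[x_i,p_j)$ if $z_1\ge0$,
and on $[x_i,D_j)$ if $z_1\le0$.
\item Some flat contains $\Delta$ and has $F_i$ in its boundary. If
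$\Delta$ is not a point, its germ at $x_i$ is a chamber opposite to the
germ defined by $F_i$.
\end{enumerate}
Moreover $x_i=y_{i-1}=y^*_{i+1}$ if $z_1\ge0$, and
$x_i=y_{i+1}=y^*_{i-1}$ if $z_1\le0$.
\end{theorem}

The proof has two ingredients. First, the three sides of a triangle have
no common point. Applied in the local projective planes, this remark
computes the Busemann function of an ideal point on a whole flat
(Proposition~\ref{p:proj}). Second, the sum of the Busemann functions of
the six $p_i$ and $D_i$ has three natural normalizations $s_1,s_2,s_3$. The
class of $(s_1,s_2,s_3)$ in $\Aa$ is a constant vector $\tau$, visibly
invariant under cyclic permutations of the flags, and we show that
\[
\vv{y_ky_k^*}=\tau \ \text{ in } A_{k+1,k+2},
\qquad z_m=s_m-s_{m-1}.
\]
Both theorems then reduce to a few linear inequalities in a plane.

This replaces most steps of the proof in \cite{Par}. We need no compactness
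argument to project ideal points, no theory of centers of projective
frames, no isometries between transverse trees or invariance of $\beta$
under perspectivities, no dual triple ratio, and no partition of $A_p$ or
$A_D$. The cyclic invariance of $z$, which is proved beforehand there,
comes out as a consequence. Two ideas of \cite{Par} are kept, with proofs:
the intersections of $A_{ij}$ with the other flats are described by sectors
based at $y_k$ and $y_k^*$, and $z$ is read by projecting these points to a
transverse tree.

The functions $h(p,D)$ used below are, up to a factor, Gromov products.
Beyrer \cite{Bey} uses these to define cross ratios on the boundaries of
buildings. Busemann functions of ideal vertices also appear in \cite{Bal}.
For algebraic buildings, descriptions of intersections of apartments by
tropical inequalities are familiar: see Joswig, Sturmfels and Yu
\cite{JSY}, and Martone \cite{Mar} for positive configurations of flags.
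Ciobotaru and Le Bars \cite{CLB} study genericity and barycenters for
triples of opposite chambers in locally finite buildings of any type. No
result of these papers is used here.

\section{Preliminaries}

This section recalls standard facts. See \cite{ParImm,KL,Tits} for
Euclidean buildings and \cite{BH} for CAT(0) spaces.

\subsection{Flats and markings}
We write $[a_1,a_2,a_3]$ for the class in $\Aa$ of a vector of $\RR^3$, and
$\eps_1,\eps_2,\eps_3$ for the classes of the canonical basis. The
coordinates $\lambda_m$ of $\lambda\in\Aa$ are those of its representative
of sum zero. The metric is scaled so that the forms $\lambda_m-\lambda_n$,
$m\neq n$, have norm $1$. The forms $\lambda_m$ then have norm
$\kappa=1/\sqrt3$.

The boundary of a flat $A$ is a triangle of $\PP$, and each triangle of
$\PP$ bounds a unique flat. We speak of the \emph{vertices} $e_1,e_2,e_3$
and the \emph{sides} $L_1,L_2,L_3$ of $A$, with $L_m$ opposite to $e_m$.
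Every numbering of the vertices comes from a marking $\Aa\to A$, unique up
to translation, in which $\eps_m$ points to $e_m$ and $-\eps_m$ points to
$L_m$. It sends $\Cc$ to the flag $(e_1,L_3)$ and $-\Cc$ to $(e_3,L_1)$.

\subsection{Local projective planes}
The directions at a point $a\in X$ form a spherical building of type $A_2$,
possibly not thick. Its vertices are the points and lines of a possibly
degenerate projective plane $\PP_a$: two distinct points lie on exactly one
line, and two distinct lines meet in exactly one point. Taking the germ at
$a$ of the ray to an ideal vertex gives an incidence-preserving map
$\PP\to\PP_a$. We say that a property of points and lines of $\PP$ holds
\emph{at $a$} if it holds for their images in $\PP_a$. For instance,
$p\notin D$ at $a$ if and only if $\angle_a(p,D)=\pi$. Two flags $(p,D)$
and $(p',D')$ are opposite if $p\notin D'$ and $p'\notin D$.

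If $a$ lies in a flat, the triangle of that flat is still a triangle at
$a$. Conversely, two Weyl chambers with tip $a$ and opposite germs lie in a
common flat (property (CO) of \cite{ParImm}). Hence, for a flat $A$, the
following are equivalent:
\begin{equation}\label{e:local}
\begin{minipage}{0.8\linewidth}
\begin{itemize}
\item $a\in A$;
\item the flags $(e_1,L_3)$ and $(e_3,L_1)$ are opposite at $a$;
\item the vertices of $A$ are not collinear at $a$;
\item the sides of $A$ are not concurrent at $a$.
\end{itemize}
\end{minipage}
\end{equation}

\subsection{Transverse trees and the cross ratio}\label{s:trees}
To a point $p$ of $\PP$ are attached a real tree $X_p$, whose ends are the
lines through $p$, and a projection $\pi_p\colon X\to X_p$
\cite[\S8]{Tits}. A flat with vertex $e_3=p$ projects onto the geodesic
with ends $L_1$ and $L_2$. If $a,a'$ lie in this flat and
$\lambda=\vv{aa'}$, the signed distance from $\pi_p(a)$ to $\pi_p(a')$,
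counted towards $L_1$, is $\lambda_2-\lambda_1$.

For three distinct ends, let $c(\xi_1,\xi_2,\xi_3)$ be the common point of
the three geodesics joining them. The cross ratio
$\beta(\xi_1,\xi_2,\xi_3,\xi_4)$ of four distinct lines through $p$ is the
signed distance from $c(\xi_1,\xi_3,\xi_2)$ to $c(\xi_1,\xi_3,\xi_4)$,
counted towards $\xi_1$. It equals
$\frac12(\ell_{12}-\ell_{23}+\ell_{34}-\ell_{41})$, where $\ell_{mn}$ is the
distance between disjoint horoballs chosen at $\xi_m$ and $\xi_n$. So it
changes sign when $\xi_2$ and $\xi_4$ are exchanged, and its values on the
three cyclic permutations of $(\xi_2,\xi_3,\xi_4)$ add up to zero. In
particular $z_1+z_2+z_3=0$.

\subsection{Busemann functions}
For each point or line $\xi$ of $\PP$, choose a unit speed ray $r$ to $\xi$
and put $b_\xi(a)=\kappa\lim_{t\to\infty}(d(a,r(t))-t)$. Another choice of
$r$ adds a constant. The function $b_\xi$ is $\kappa$-Lipschitz, and it
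decreases at rate $\kappa$ along every ray to $\xi$. If $a,a'$ lie in a
marked flat and $\lambda=\vv{aa'}$, then
\begin{equation}\label{e:bus}
b_{e_m}(a')-b_{e_m}(a)=-\lambda_m,\qquad
b_{L_m}(a')-b_{L_m}(a)=\lambda_m .
\end{equation}

A point $y$ of a flat $A$ is an \emph{orthogonal projection} of $\xi$ on
$A$ if $\angle_y(\xi,a)\ge\pi/2$ for all $a\in A\setminus\{y\}$. The next
lemma is elementary CAT(0) geometry.

\begin{lemma}\label{l:min}
\begin{enumerate}
\item The orthogonal projections of $\xi$ on $A$ are the minimum points of
$b_\xi|_A$.
\item If $p\notin D$, then $b_p+b_D$ has a minimum on $X$. It is attained
at $a$ if and only if $p\notin D$ at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r$ be the ray from $y\in A$ to $\xi$, and let
$a\in A\setminus\{y\}$. If $\angle_y(\xi,a)\ge\pi/2$, comparison gives
$d(a,r(t))\ge t$ for all $t$, so $b_\xi(a)\ge b_\xi(y)$. Otherwise the first
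variation formula \cite[II.3.6]{BH} gives $a'\in[y,a]$ with
$d(a',r(1))<1$, and $b_\xi(a')<b_\xi(r(1))+\kappa=b_\xi(y)$.

(ii) If $\angle_a(p,D)=\pi$, the rays from $a$ to $p$ and $D$ form a
geodesic $\gamma$. Since $d(\cdot,\gamma(t))+d(\cdot,\gamma(-t))\ge2t$, the
point $a$ minimizes $b_p+b_D$. This applies to any point of a flat having
$p$ and $D$ in its boundary, so the minimum exists. Conversely, let $a$ be
a minimum point, and let $a'\in[a,p)$ and $a''\in[a,D)$ be at distance $1$
from $a$. As $b_p(a')=b_p(a)-\kappa$, minimality gives
$b_D(a')\ge b_D(a)+\kappa=b_D(a'')+2\kappa$. So $d(a',a'')=2$ and
$\angle_a(p,D)=\pi$.
\end{proof}

For $p\notin D$ we put
\[
h(p,D)=b_p+b_D-\min_X\,(b_p+b_D).
\]
This is a nonnegative function on $X$, independent of all choices, and
\emph{it vanishes at $a$ if and only if $p\notin D$ at $a$}.

\section{Projecting an ideal vertex onto a flat}

\begin{proposition}\label{p:proj}
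Let $A$ be a marked flat, with vertices $e_m$ and sides $L_m$. Let $q$ be a
point on none of the sides, and $D$ a line through none of the vertices.
Then $q$ and $D$ have unique orthogonal projections $y$ and $y^*$ on $A$.
For $a\in A$, with $\mu=\vv{ya}$ and $\nu=\vv{ay^*}$, we have
\begin{equation}\label{e:trop}
h(q,L_m)(a)=\mu_m-\min_n\mu_n,\qquad
h(e_m,D)(a)=\nu_m-\min_n\nu_n .
\end{equation}
In particular, $y$ is the only point of $A$ at which $q$ lies on no side,
and $y^*$ is the only one at which $D$ contains no vertex.
\end{proposition}

\begin{proof}
Define $H\colon A\to\Aa$ by $H=[h(q,L_1),h(q,L_2),h(q,L_3)]$. The term
$b_q$ is common to the three entries and disappears in $\Aa$. So
\eqref{e:bus} gives $H(a')-H(a)=\vv{aa'}$, and there is a unique $y\in A$
such that $H(a)=\vv{ya}$ for all $a\in A$.

The three sides are not concurrent at $a$. Hence $q$ is off one of them at
$a$, and the smallest of the numbers $h(q,L_m)(a)$ is $0$. This proves the
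first formula. Subtracting \eqref{e:bus} from it, we get
$b_q(a)-b_q(y)=-\min_n\mu_n$, which is positive unless $a=y$. By
Lemma~\ref{l:min}(i), $y$ is the unique orthogonal projection of $q$.

The proof for $D$ is the same, with the opposite sign from \eqref{e:bus},
because the three vertices are not collinear at $a$.
\end{proof}

\section{The triple ratio as a vector}

We return to the generic triple $(F_1,F_2,F_3)$. From now on $(i,j,k)$
denotes a cyclic permutation of $(1,2,3)$.

\subsection{Three normalizations of one function}
Write $h_{mn}=h(p_m,D_n)$ for $m\neq n$. By \eqref{e:local},
\begin{equation}\label{e:Aij}
A_{ij}=\{h_{ij}=h_{ji}=0\}.
\end{equation}
By \eqref{e:bus}, the sum $b_{p_1}+b_{p_2}+b_{p_3}$ is constant on $A_p$.
Subtracting this constant gives a function $f$ on $X$ that vanishes on
$A_p$. Likewise $b_{D_1}+b_{D_2}+b_{D_3}$ gives a function $f^*$ that
vanishes on $A_D$. Set
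\[
s_1=h_{12}+h_{23}+h_{31},\qquad s_2=f+f^*,\qquad s_3=h_{21}+h_{32}+h_{13}.
\]
Each $s_m$ equals $\sum_n(b_{p_n}+b_{D_n})$ plus a constant. Therefore
\[
\tau=[s_1,s_2,s_3]\in\Aa
\]
does not depend on the point of $X$ where it is evaluated. A cyclic
permutation of the flags fixes each $s_m$. A transposition fixes $s_2$ and
exchanges $s_1$ and $s_3$.

\begin{remark}
The following motivation is not used in the proof. In the building of norms
on $K^3$, for an ultrametric field $K$, represent $p_m$ and $D_n$ by
vectors $\tilde p_m$ and linear forms $\tilde D_n$ of norm one at $a$
(when this is possible). The matrix $(\tilde D_n(\tilde p_m))$ has zero
diagonal, so its determinant is a sum of two products. The numbers $s_1(a)$,
$s_3(a)$ and $s_2(a)$ are the valuations of these two products and of their
sum.
\end{remark}

\subsection{In the flat $A_{ij}$}
The marking of $A_{ij}$ that sends $\Cc$ to $F_j$ has
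\[
(e_1,e_2,e_3)=(p_j,\,p_{ij},\,p_i),\qquad
(L_1,L_2,L_3)=(D_i,\,p_ip_j,\,D_j).
\]
Genericity says that Proposition~\ref{p:proj} applies to $p_k$ and $D_k$.
So $y_k$ and $y_k^*$ exist and are unique. By \eqref{e:trop}, the zero sets
in $A_{ij}$ of $h(p_k,L_m)$ and $h(e_m,D_k)$ are respectively the sectors
\begin{align*}
S_m&=\{a : \text{the $m$-th coordinate of $\vv{y_ka}$ is minimal}\},\\
S_m^*&=\{a : \text{the $m$-th coordinate of $\vv{y_k^*a}$ is maximal}\}.
\end{align*}
At a point of $A_{ij}$ we have $p_i\ne p_j$, so $p_1,p_2,p_3$ are collinear
there if and only if $p_k\in L_2$ there. With the dual statement,
\eqref{e:local} and \eqref{e:Aij}, this gives
\begin{equation}\label{e:inter}
\begin{aligned}
A_{ij}\cap A_p&=S_2, &\qquad A_{ij}\cap A_{ki}&=S_1\cap S_3^*,\\
A_{ij}\cap A_D&=S_2^*, & A_{ij}\cap A_{jk}&=S_3\cap S_1^*.
\end{aligned}
\end{equation}
In particular $y_k\in A_p$ and $y_k^*\in A_D$.

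\begin{proposition}\label{p:tau}
In $A_{ij}$ we have $\vv{y_ky_k^*}=\tau$. Moreover $\tau=t\eps_n$ for some
$t\ge0$ and some $n\in\{1,2,3\}$.
\end{proposition}

\begin{proof}
We claim that
\[
s_m=h(p_k,L_m)+h(e_m,D_k)\quad\text{on } A_{ij}.
\]
For $m=1$ and $m=3$ the right side is $h_{ki}+h_{jk}$ and $h_{kj}+h_{ik}$
respectively, so the claim follows from \eqref{e:Aij}. For $m=2$, the
difference $f-h(p_k,L_2)$ equals $b_{e_1}+b_{e_3}-b_{L_2}$ plus a constant.
It is constant on $A_{ij}$ by \eqref{e:bus}, and it vanishes at
$y_k\in A_p$. So $f=h(p_k,L_2)$ on $A_{ij}$, and dually $f^*=h(e_2,D_k)$.
This proves the claim.

Now evaluate at $y_k^*$, where the $h(e_m,D_k)$ vanish. By \eqref{e:trop},
\[
\tau=[h(p_k,L_1),h(p_k,L_2),h(p_k,L_3)](y_k^*)=\vv{y_ky_k^*}.
\]
At $y_k^*$, the line $D_k$ contains no vertex. Its point $p_k$ is therefore
not a vertex there, and lies on at most one side. So at least two of the
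three nonnegative entries are zero.
\end{proof}

\subsection{Link with the geometric triple ratio}

\begin{proposition}\label{p:z}
We have $z_m=s_m-s_{m-1}$ for all $m\in\mathbb Z/3\mathbb Z$.
\end{proposition}

\begin{proof}
We work in $A_{12}$, where $e_3=p_1$, $L_1=D_1$ and $L_2=p_1p_2$. Let
$a\in A_{12}$, and let $q$ be a point of $\PP$ that lies on neither $L_1$
nor $L_2$ at $a$. By \eqref{e:local}, $a$ belongs to the flats with
vertices $(p_1,p_{12},q)$ and $(p_1,p_2,q)$. These two flats and $A_{12}$
project in $X_{p_1}$ onto the three geodesics joining $L_1$, $L_2$ and
$p_1q$. So
\[
\pi_{p_1}(a)=c(D_1,\,p_1p_2,\,p_1q).
\]
This applies to $(a,q)=(y_3,p_3)$. It also applies to $(y_3^*,p_{23})$.
Indeed, at $y_3^*$ the line $D_3$ avoids $p_{12}$ and $p_2$, which are the
points where $D_2$ meets $L_1$ and $L_2$.

By the definition of $\beta$, the number $z_2$ is thus the signed distance
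from $\pi_{p_1}(y_3)$ to $\pi_{p_1}(y_3^*)$, counted towards $L_1$. By
\S\ref{s:trees} and Proposition~\ref{p:tau}, it equals
$\tau_2-\tau_1=s_2-s_1$.

Exchanging $F_2$ and $F_3$ turns $z_2$ into $-z_3$, and $s_2-s_1$ into
$s_2-s_3$. Hence $z_3=s_3-s_2$, and $z_1=-z_2-z_3=s_1-s_3$.
\end{proof}

The three possibilities in Proposition~\ref{p:tau} now read, with $t\ge0$,
\begin{equation}\label{e:cases}
\begin{array}{c|ccc}
\tau & t\eps_1 & t\eps_2 & t\eps_3\\ \hline
z & (t,-t,0) & (0,t,-t) & (-t,0,t)
\end{array}
\end{equation}

\section{Proof of the classification}

For $a\in A_{ij}$ we write $\lambda=\vv{y_ka}$, so that
$\vv{y_k^*a}=\lambda-\tau$. The uniqueness statements in both theorems
follow from their items (i) and (ii).

\begin{proof}[Proof of Theorem~\ref{t:tripod}]
At a point of $I$ all the $h_{mn}$ vanish, so $I\ne\emptyset$ implies
$z_1=s_1-s_3=0$.

Assume that $z_1=0$. By \eqref{e:cases}, $\tau=t\eps_2$ with $t=z_2\ge0$.
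By \eqref{e:inter}, in $A_{ij}$ we have
\[
I=S_1\cap S_3\cap S_1^*\cap S_3^*
 =\{\lambda_2-t\le\lambda_1=\lambda_3\le\lambda_2\}=[y_k,y_k^*].
\]
This segment meets $S_2$ only in $y_k$, and $S_2^*$ only in $y_k^*$. So
$\{y_k\}=I\cap A_p$ and $\{y_k^*\}=I\cap A_D$ do not depend on $k$. This
gives (i) and (ii). The vector $t\eps_2$ has simple root coordinates
$(-t,t)$, and $\eps_2$ points to $p_{ij}$ in the markings of both $A_{ij}$
and $A_{ji}$. This gives (iv).

It remains to prove (iii). At $x=y_k$, the point $p_k$ is on no side of
$A_{ij}$, so no three of $p_1,p_2,p_3,p_{ij}$ are collinear there. Thus
$p_{ij}$ is on no side of $A_p$ at $x$. By Proposition~\ref{p:proj} and
Lemma~\ref{l:min}(i), $x$ is the only minimum point of $b_{p_{ij}}$ on
$A_p$. So it is also the only minimum point on $A_p$ of the
$3\kappa$-Lipschitz function
\[
g=b_{p_{12}}+b_{p_{23}}+b_{p_{31}}.
\]
The $p_{ij}$ are the vertices of $A_D$, so $g$ is constant on $A_D$. By
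(iv), $g$ decreases at rate $3\kappa$ from $x$ to $x^*$. Hence, for
$a\in A_p$ and $a^*\in A_D$,
\[
3\kappa\,d(a,a^*)\ \ge\ g(a)-g(a^*)\ \ge\ g(x)-g(x^*)\ =\ 3\kappa\,d(x,x^*).
\]
Equality forces $a=x$. It then forces $a^*=x^*$, since $x$ has at most one
nearest point in the convex set $A_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
If $a\in A_p\cap A_D$, then $s_2(a)=0$ and $z_2=-s_1(a)\le0$. By
\eqref{e:cases}, each of the conditions $z_2\le0$ and ($z_2=0$ or $z_3=0$)
means that $\tau=t\eps_1$ or $\tau=t\eps_3$ with $t\ge0$. So it is enough
to construct $\Delta$ in these two cases.

Suppose first that $\tau=t\eps_1$, so that $z_1=t$ and $z_3=0$. By
\eqref{e:inter},
\[
A_{ij}\cap A_{ki}=\{\lambda_1\le\lambda_2\le\lambda_3\},\qquad
A_{ij}\cap A_{jk}=\{\lambda_1-t\ge\lambda_2\ge\lambda_3\}.
\]
These are the Weyl chambers from $y_k$ to $F_i$ and from $y_k^*$ to $F_j$.
Put $x_i=y_k$ for each $i$. The first equality gives (ii). Comparing the
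second one with (ii) for the index $j$, we get $x_j=y_k^*$. This proves the
last assertion of the theorem and shows that the $x_i$ lie in
$A_p\cap A_D$. It also gives $\vv{x_ix_j}=t\eps_1$, which is (iii).

Now mark $A_p$ by the vertices $(p_1,p_2,p_3)$. Since $x_j\in[x_i,p_j)$, in
this marking we have
\[
\vv{x_ix_j}=t\eps_j,\qquad \vv{x_ix_k}=-t\eps_i .
\]
The convex hull $\Delta$ of the $x_i$ is therefore a flat singular triangle,
and it lies in the convex set $A_p\cap A_D$.

For the reverse inclusion, consider $\alpha_i=h_{ki}-h_{ji}$. This function
is $b_{p_k}-b_{p_j}$ plus a constant, and it vanishes at
$x_i\in A_{ij}\cap A_{ki}$. So for $a\in A_p$ and $\mu=\vv{x_ia}$ we have
$\alpha_i(a)=\mu_j-\mu_k$. In particular $\alpha_i$ vanishes on the side
$[x_k,x_i]$ and equals $t$ at $x_j$. It follows, also when $t=0$, that
\[
\Delta=\{a\in A_p:\ \alpha_1(a),\alpha_2(a),\alpha_3(a)\ge0\}.
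\]
If $a\in A_p\cap A_D$, then $s_3(a)=s_2(a)+z_3=0$. Thus every $h_{ji}(a)$
vanishes, and $\alpha_i(a)=h_{ki}(a)\ge0$. This proves (i).

For (iv), let $C$ be the closed Weyl chamber of $A_p$ with tip $x_i$
spanned by $\eps_j$ and $-\eps_i$. It contains $\Delta$, and has the same
germ at $x_i$ if $t>0$. Its boundary is the flag $F'=(p_j,p_jp_k)$. At $x_i$
we have $p_j\notin D_i$ because $x_i\in A_{ij}$, and $p_i\notin p_jp_k$
because $x_i\in A_p$. So $F'$ and $F_i$ are opposite at $x_i$. By
\eqref{e:local}, the flat joining them contains $x_i$, hence $C$, hence
$\Delta$.

Finally, suppose that $\tau=t\eps_3$, so that $z_1=-t$. Reversing the cyclic
order of the flags exchanges $s_1$ and $s_3$, and leads back to the first
case. This gives (i), (ii), (iv) and $x_i=y_{i+1}=y^*_{i-1}$. In $A_{ij}$ we
then have $\vv{x_ix_j}=\vv{y_k^*y_k}=-t\eps_3$. This vector has simple root
coordinates $(0,t)$ and points to $D_j$, which is (iii).
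\end{proof}

\end{document}
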